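# A short proof that naively Haar null sets need not be Haar null

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elekes and Vidnyánszky proved that every uncountable abelian Polish group contains a naively Haar null set that is not Haar null. We give a half-page proof, with no case distinction and no transfinite recursion. It shows more: in ZFC, every such group is a countable union of naively Haar null sets.

## 1. Introduction

Let $G$ be a Polish group. We identify Borel measures with their completions. A set $X\subseteq G$ is *naively Haar null* if there is a Borel probability measure $\mu$ on $G$, called a *witness*, such that $\mu(gXh)=0$ for all $g,h\in G$. A set is *Haar null* if it is contained in a universally measurable naively Haar null set (Christensen [1]).

**Theorem A** (Elekes–Vidnyánszky [8, Theorem 1.3]). *Every uncountable abelian Polish group contains a naively Haar null set that is not Haar null.*

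### Previous results

Dougherty [4] obtained such sets in groups of the form $G\times G$ under the Continuum Hypothesis (CH). Elekes and Steprāns [6] obtained one in $\mathbb R$ in ZFC, answering a question on Fremlin's list.

The only proof of the full theorem that I know is the one in [8]; see also the survey [5]. It consists of two separate arguments.

- For locally compact groups, it uses Haar measure, an uncountable Borel subgroup of uncountable index, a perfect partial transversal, and a recursion of length $\mathfrak c$.
- For all other groups, it uses a Borel system of disjoint translates of compact sets constructed in [7], a coding of the compactly supported measures, and a second recursion of length $\mathfrak c$.

Another possible strategy is to cover the group by countably many naively Haar null sets. Under CH, two sets suffice in every uncountable abelian Polish group, by Doležal, Rmoutil, Vejnar and Vlasák [3, §3]. In ZFC, a countable cover of $\mathbb R^2$ follows from a theorem of Davies [2], as observed in [8, Example 5.4]. Whether naively Haar null sets fail to form a $\sigma$-ideal in every uncountable abelian Polish group was left open in [8, Questions 5.3 and 5.5].

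### What is new

We write down such a cover directly. A *Cantor set* means a homeomorphic copy of $2^\omega$.

**Theorem B.** *Let $G$ be an uncountable Polish group. There are sets $X_0\subseteq X_1\subseteq\cdots$ with union $G$, and Cantor sets $C_0,C_1,\ldots\subseteq G$, such that*
$$|gX_n\cap C_n|\le 1\qquad\text{for all } g\in G \text{ and all } n.$$

Theorem A follows at once. We use two classical facts.

**Fact 1** (Mycielski [12]; see [10, Theorem 19.1]). *Let $Y$ be a nonempty Polish space without isolated points, and let $R_i\subseteq Y^{k_i}$ be meager for $i\in\omega$. Then there is a Cantor set $C\subseteq Y$ such that no $R_i$ contains a tuple of pairwise distinct points of $C$.*

**Fact 2** (Christensen [1]). *An abelian Polish group is not a countable union of Haar null sets.*

Fact 2 is part of the basic theorem that Haar null sets form a $\sigma$-ideal. For completeness, Section 3 gives short direct proofs of Fact 2 and of the one instance of Fact 1 that we need. No result of [7] or [8] is used.

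## 2. The proof

Write $\langle S\rangle$ for the subgroup generated algebraically by $S$.

**Proof of Theorem B.** The group $G$ has no isolated points, since otherwise it would be discrete and hence countable. So for each group word $w$ in $k\ge0$ variables, the graph
$$\{(x_1,\dots,x_k,y): y=w(x_1,\dots,x_k)\}$$
is closed and nowhere dense in $G^{k+1}$. Fact 1, applied to these countably many graphs, gives a Cantor set $C\subseteq G$ such that
$$y\notin\langle C\setminus\{y\}\rangle\qquad\text{for every } y\in C. \tag{1}$$

Choose pairwise disjoint Cantor sets $C_0,C_1,\ldots\subseteq C$, and form the subgroups
$$H_n=\langle C_0\cup\dots\cup C_{n-1}\rangle,\qquad H=\bigcup_n H_n .$$
Let $T$ consist of one point from each left coset of $H$, and put
$$X_n=TH_n .$$
These sets increase, and their union is $TH=G$.

Let $x,y\in gX_n\cap C_n$. Write $x=gth$ and $y=gt'h'$ with $t,t'\in T$ and $h,h'\in H_n$. Since $x,y,h,h'\in H$, both $t$ and $t'$ lie in the coset $g^{-1}H$, so $t=t'$. Hence
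$$y=xh^{-1}h'\in\langle\{x\}\cup C_0\cup\dots\cup C_{n-1}\rangle .$$
Since $y\in C_n$, condition (1) forces $y=x$. ∎

**Proof of Theorem A.** Take $X_n$ and $C_n$ from Theorem B, and let $\mu_n$ be the coin-tossing measure on $C_n\cong2^\omega$. As $G$ is abelian, every translate of $X_n$ meets $C_n$ in at most one point, and so is $\mu_n$-null. Thus every $X_n$ is naively Haar null. The sets $X_n$ cover $G$, so by Fact 2 one of them is not Haar null. ∎

**Sources of the ideas.** The covering strategy is that of the examples from [4] and [8] mentioned above. Coset transversals go back to Vitali, and in [8, §3] they serve as naively Haar null sets. Obtaining independent sets as in (1) is the standard use of Mycielski's theorem. The cover by the sets $TH_n$ is a group version of the Gabay–O'Connor solution of the infinite hat puzzle (see [9]): each element differs from the representative of its coset in only finitely many of the "coordinates" $C_n$. It is also close in spirit to Kharazishvili's countable covers of groups by absolutely negligible sets [11].

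## 3. Direct proofs of the two classical inputs

Both arguments are standard. A reader who knows Facts 1 and 2 can skip this section.

**A Cantor set satisfying (1).** Fix a complete compatible metric $d$ on $G$, and put $V_\emptyset=G$. For $n\ge1$ and $s\in2^n$, we choose nonempty open sets $V_s$ of diameter at most $2^{-n}$ such that $\overline{V_s}\subseteq V_{s\restriction(n-1)}$ and
$$V_s\cap V_{t_1}^{\varepsilon_1}\cdots V_{t_k}^{\varepsilon_k}=\emptyset
\qquad\bigl(0\le k\le n,\ \ t_i\in2^n\setminus\{s\},\ \ \varepsilon_i=\pm1\bigr). \tag{2}$$
Here the empty product is $\{e\}$.

At level $n$, start with any sets satisfying the diameter and closure conditions. There are finitely many instances of (2), and each is preserved by shrinking the sets, so we can treat them one at a time. To meet one, pick $v_t\in V_t$ for each $t\neq s$. Since $G$ has no isolated points, there is $v_s\in V_s$ different from $v_{t_1}^{\varepsilon_1}\cdots v_{t_k}^{\varepsilon_k}$. By continuity, the instance holds after we shrink each set to a small enough neighborhood of its chosen point.

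By (2) with $k=1$, the sets at each level are disjoint, so $C=\bigcap_n\bigcup_{s\in2^n}V_s$ is a Cantor set. An equation $y=x_1^{\varepsilon_1}\cdots x_k^{\varepsilon_k}$ with $y\in C$ and $x_i\in C\setminus\{y\}$ would contradict (2) at any level $n>k$ with $2^{-n}<d(y,x_i)$ for all $i$. ∎

**Proof of Fact 2.** Write $G$ additively and fix a complete invariant compatible metric, which every abelian Polish group has. For $n\in\omega$, let $U_n$ be a universally measurable set with witness $\mu_n$. We must find a point outside $\bigcup_n U_n$.

By separability, some ball of radius $2^{-n}$ has positive $\mu_n$-measure. After restricting, normalizing and translating, we may assume that $\mu_n$ is concentrated on the ball $B_n$ of radius $2^{-n}$ about $0$. Let $P=\prod_n\mu_n$, and define the continuous map
$$\sigma:\prod_nB_n\to G,\qquad \sigma(x)=\sum_n x_n .$$

The set $U_n$ is measurable for the image of $P$ under $\sigma$, so $\sigma^{-1}(U_n)$ is $P$-measurable. If all coordinates except the $n$th are fixed, the resulting section of $\sigma^{-1}(U_n)$ lies in a translate of $U_n$, and so is $\mu_n$-null. By Fubini's theorem, $P(\sigma^{-1}(U_n))=0$. Hence $\sigma(x)\notin\bigcup_nU_n$ for $P$-almost every $x$. ∎

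## 4. Consequences and remarks

Nothing in this section is needed for Theorem A.

**Failure of the $\sigma$-ideal property.** Section 2 shows in ZFC that naively Haar null sets do not form a $\sigma$-ideal in any uncountable abelian Polish group. This answers the first part of [8, Question 5.3] for abelian groups. It also supplies the examples sought in [8, Question 5.5], without Davies' construction.

**Nonabelian groups.** Call $X$ *naively left Haar null* if some Borel probability measure vanishes on all the sets $gX$. The sets $X_n$ have this property whether or not $G$ is abelian. Haar null sets form a proper $\sigma$-ideal in every Polish group (see [5, §3.2], where they are called generalized Haar null). Therefore *every uncountable Polish group contains a naively left Haar null set that is not Haar null*. This removes local compactness from [8, Theorem 3.1]. We do not settle the two-sided problem for nonabelian groups [8, Question 5.1].

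**Category.** Let $G$ be abelian. Every translate of $X_n$ meets $C_n$ in a relatively meager set, so $X_n$ is naively Haar meager in the sense of [3]. By the Baire category theorem, $X_n$ is nonmeager for all large $n$. Since Haar meager sets are meager [3, §2], we recover the category analogue of Theorem A proved in [3, §3]. For large $n$, the same set $X_n$ serves for both theorems.

**Two pieces do not suffice in ZFC.** Let $\mathcal N$ be the Lebesgue null ideal, and assume $\operatorname{non}(\mathcal N)<\operatorname{cov}(\mathcal N)$, as holds in the random real model. Then no Polish group is the union of two naively Haar null sets. The argument is the usual one for strong Fubini theorems (cf. [13]).

Suppose that $G=A\cup B$, with witnesses $\mu$ for $A$ and $\nu$ for $B$. Both sets must be nonempty, so both measures are atomless. Their null ideals are therefore isomorphic to $\mathcal N$ [10, Theorem 17.41]. Take a set $S$ of size $\operatorname{non}(\mathcal N)$ that is not $\mu$-null. The $\nu$-null sets $s^{-1}B$, for $s\in S$, are too few to cover $G$. If $y$ lies outside all of them, then $S\subseteq Ay^{-1}$, which is $\mu$-null. This is a contradiction.
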